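# The optimal rate of distributed Nash equilibrium seeking for multi-cluster games under partial-decision information

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines, up to absolute constants, the number of communication rounds needed to find the Nash equilibrium (NE) of a strongly monotone multi-cluster game with local strategy constraints under partial-decision information. On every strongly connected network of clusters linked through representative agents, and for every condition number $\kappa\ge2$, this number is $\Theta(D+\theta_*^{-1}\log(1/\epsilon))$. Here $\epsilon$ is the relative accuracy, $D$ is the diameter, and $\theta_*$ is the root of a scalar equation involving only $\kappa$ and hop distances. For large $\kappa$, and always for conventional noncooperative games, the complexity is $\Theta(\kappa\Delta\log(1/\epsilon))$, where $\Delta$ is the Euclidean norm of the vector of mean distances of the clusters. The upper bound is attained by a single-loop method, the distributed delay-matched extrapolation algorithm (DDME). The lower bound covers all randomized algorithms based on local partial gradients, with no span assumption and no limit on message size. Examples evaluate the complexity on several networks.

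## 1 Introduction

In a multi-cluster game, agents cooperate inside clusters while the clusters compete [2]. Under partial-decision information, an agent knows only its own cost and strategy set and must learn everything else from its neighbors. Strong monotonicity of the game mapping makes linear convergence to the NE possible. The best achievable rate, and the features of the network that determine it, have remained unclear.

For conventional games, with one agent per cluster, the dependence on the condition number $\kappa$ has been improved several times. As summarized in [3], the method of [4] has rate $\exp(-k/\kappa^6)$ and distributed gradient play [5] has rate $\exp(-k/\kappa^4)$, omitting network factors. Tatarenko and Nedić [3] reach $\exp(-k/\kappa^2)$, the best bound known to us in this setting.

For multi-cluster games, Meng and Li [1] proposed the distributed projected gradient tracking algorithm (DPGT) and gave a stepsize condition for linear convergence. With $n$ agents, their stepsizes correspond to a contraction of at most $O(1/(n^2\kappa^2))$ per round; see also Remark 2. Later work treats leaderless and directed networks [6], their combination with constraints [7], and open populations [8]. These analyses require small stepsizes and provide no lower bounds.

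Matching bounds are known for related problems. For decentralized optimization [9] and for variational inequalities with monotone local operators [10], they hold for the worst network with a given spectral gap. In a game, however, the local operators are not monotone. Luo, Rodomanov and Stich [11] settle the communication complexity of distributed saddle problems for gradient-span methods, and list lower bounds for randomized methods as open. Delayed feedback is studied in [12] for bilinear games and in [13] for monotone variational inequalities with one fixed delay.

This paper gives matching bounds for multi-cluster games on each individual network. Its contributions are as follows.

1) Under the assumptions of [1], extended to directed graphs, DDME converges linearly with exponent proportional to an explicit number $\theta_*$ (Theorem 1). Like DPGT, it uses one gradient evaluation and one exchange with neighbors per round. The exponent is of order at least $1/(\kappa\sqrt mD)$ for $m$ clusters, so the dependence on $\kappa$ is linear.

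2) No algorithm based on local partial gradients is faster by more than an absolute constant, on any network (Theorem 2 and Corollary 1).

3) A variant of DDME is simultaneously optimal in rounds and in parallel gradient steps (Proposition 1).

Several ingredients come from earlier work. The extrapolated gradient and its energy function are those of [14, 15]. Interleaving copies of a method to absorb a common delay goes back to [16] and is used in [13]. The lower bound uses chain-structured quadratics, as in [17, 9], and the truncated likelihood ratio method of Simchowitz, El Alaoui and Recht [18]. What is new is the weighting that combines different delays at no loss in order, and a hard game whose couplings reproduce the distances of a given network.

Section 2 formulates the problem, Section 3 presents the algorithm and the results, Section 4 gives examples, and Section 5 concludes. Proofs are in the appendices.

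**Notations.** Let $[m]=\{1,\dots,m\}$. The symbol $\|\cdot\|$ denotes the Euclidean or spectral norm, $\rho(\cdot)$ the spectral radius, $P_\Omega$ the projection onto $\Omega$, and $col(\cdot)$ stacking. The arithmetic mean over a finite set is written $\operatorname{avg}$. Logarithms are natural, and $O,\Theta,\asymp$ hide only absolute constants.

## 2 Problem formulation

There are $m\ge2$ clusters. Cluster $i$ is a set $\mathcal V_i$ of $n_i$ agents communicating over a directed graph $\mathcal G_i$, and it has a representative $o_i\in\mathcal V_i$. The representatives communicate over a directed graph $\mathcal G_0$. The *network* is the union of these graphs. Its vertex set $\mathcal V$ has $n$ elements.

- The agents of cluster $i$ must agree on a *strategy* $y_i$ in a nonempty closed convex set $\Omega_i\subseteq\mathbb R^{q_i}$. Write $y=col(y_1,\dots,y_m)\in\mathbb R^q$, and let $y_{-i}$ be $y$ without its $i$th block.
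- Agent $a\in\mathcal V_i$ has a private, continuously differentiable *cost* $f_a(y)$ with partial gradient $g_a=\nabla_{y_i}f_a$. Cluster $i$ minimizes $\operatorname{avg}_{a\in\mathcal V_i}f_a$ over $y_i\in\Omega_i$.

The game mapping is $F=col(F_1,\dots,F_m)$, where $F_i=\operatorname{avg}_{a\in\mathcal V_i}g_a$.

**Assumption 1.** The graphs $\mathcal G_0,\dots,\mathcal G_m$ are strongly connected.

**Assumption 2.** Every $g_a$ is $L$-Lipschitz on $\mathbb R^q$.

**Assumption 3.** $\langle F(y)-F(z),y-z\rangle\ge\mu\|y-z\|^2$ for all $y,z\in\mathbb R^q$, where $\mu>0$.

Assumptions 2 and 3 are those of [1], and Assumption 1 is weaker than its counterpart there. Varying a single block shows that $\kappa:=L/\mu\ge1$. By [19, Theorem 2.3.3], there is a unique NE $y^*\in\prod_i\Omega_i$, characterized by
$$\langle F_i(y^*),y_i-y_i^*\rangle\ge0,\qquad y_i\in\Omega_i,\ i\in[m].\tag{1}$$

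A *distributed algorithm* runs at times $0,1,\dots,T$. All agents know the network, $L$, $\mu$, the dimensions and a common random seed. Representative $o_i$ is given an initial strategy $y_i^0\in\Omega_i$. At each time, agent $a\in\mathcal V_i$ may

- evaluate $g_a$ at up to $Q$ adaptively chosen points;
- project onto $\Omega_i$ and perform any measurable computation;
- send arbitrary messages, which reach its out-neighbors at the next time.

At time $T$ it outputs a strategy $x_a$. The algorithm has *accuracy* $\epsilon$ if, with probability at least $2/3$,
$$\sum_{i=1}^m\max_{a\in\mathcal V_i}\|x_a-y_i^*\|^2\le\epsilon^2\|y^0-y^*\|^2.\tag{2}$$
Fix the network, $L$ and $\mu$. Let $T^*(\epsilon)$ be the least $T$ for which some algorithm, with some finite $Q$, has accuracy $\epsilon$ for all dimensions, all initial strategies and all games satisfying Assumptions 2 and 3. The objective is to determine $T^*(\epsilon)$.

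## 3 Main result

Let $\operatorname{dist}(a,b)$ be the length of a shortest directed path from $a$ to $b$, and let $D$ be its maximum over all pairs. Define
$$d_{as}=\tfrac12\big(\operatorname{dist}(a,o_s)+\operatorname{dist}(o_s,a)\big),\qquad d_a=\frac1m\sum_{s=1}^md_{as},\qquad d_{\max}=\max_ad_a.$$
In an undirected network, $d_a$ is the mean distance from $a$ to the representatives. Put
$$\psi_i(\theta)=\operatorname*{avg}_{a\in\mathcal V_i}\big(e^{\theta d_a}-1\big),\qquad\psi=col(\psi_1,\dots,\psi_m),\qquad\Delta^2=\sum_{i=1}^m\Big(\operatorname*{avg}_{a\in\mathcal V_i}d_a\Big)^2.$$
Each $\psi_i$ increases strictly from $0$ to $\infty$ on $[0,\infty)$. Hence there is a unique $\theta_*>0$ with
$$\|\psi(\theta_*)\|=1/\kappa.\tag{3}$$

**Lemma 1.** *Under Assumption 1, the following hold.*

1) *$\psi_i(c\theta)\le c\,\psi_i(\theta)$ for $0\le c\le1$ and $\theta\ge0$.*
2) *$\frac12\sqrt m\le\Delta\le\sqrt mD$ and $d_{\max}\le D\le4d_{\max}$. If every $n_i=1$, then $d_{\max}\le\Delta$.*
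3) *$\frac12\min\{1/(\kappa\Delta),\,1/d_{\max}\}\le\theta_*\le1/(\kappa\Delta)$.*

**Proof.** See Appendix A. ∎

The algorithm assigns to each agent two clock offsets and a delay:
$$p_a=\Big\lceil\frac1m\sum_s\operatorname{dist}(o_s,a)\Big\rceil,\qquad p_a'=\Big\lceil\frac1m\sum_s\operatorname{dist}(a,o_s)\Big\rceil,\qquad\tau_a=p_a+p_a'.$$
Given positive numbers $\beta_1,\dots,\beta_m$, define for $a\in\mathcal V_i$ and $s\in[m]$
$$c_{sa}=\frac{2L}{n_i}\begin{cases}\beta_i,&s\ne i,\\ \beta_i+1/\beta_i,&s=i,\end{cases}\qquad\alpha_s=\Big(\sum_{a\in\mathcal V}c_{sa}\Big)^{-1}.\tag{4}$$
Each non-representative agent fixes as its *parent* an out-neighbor on a shortest path to its representative. Let $\mathcal C_a$ be the set of agents whose parent is $a$.

---

**Algorithm 1. Distributed Delay-Matched Extrapolation (DDME)**

**Initialization.** Flood $y^0$ for $D$ rounds. Each agent $a$ evaluates $g_a(y^0)$. Set $y^k=y^0$ for $k\le0$.

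**Iteration.** At clock $t=-D,-D+1,\dots$, agent $a\in\mathcal V_i$ puts $k=t+p_a'$ and does the following.

1. If $k-\tau_a\ge1$, it takes $y^{k-\tau_a}$ from an in-neighbor or, if $a=o_i$, from its stored blocks. It evaluates $g_a(y^{k-\tau_a})$ and sends $y^{k-\tau_a}$ to its out-neighbors in $\mathcal G_i$.
2. If $k\ge1$, it computes
$$v_a^k=2g_a(y^{k-\tau_a})-g_a(y^{k-2\tau_a})+\sum_{b\in\mathcal C_a}v_b^k$$
and, unless $a=o_i$, sends $v_a^k$ to its parent.
3. If $a=o_i$ and $k\ge1$, it computes
$$y_i^k=P_{\Omega_i}\Big[\alpha_i\sum_{b\in\mathcal V}c_{ib}\,y_i^{k-\tau_b}-\frac{\alpha_i}{n_i}v_a^k\Big].$$
4. If $a=o_i$, then for each $s\in[m]$ it sends the newest block of cluster $s$ that it holds to its out-neighbors in $\mathcal G_0$. It stores the blocks it receives.

---

Step 2 extrapolates each gradient over its own delay. In step 3, a representative averages its own past strategies, using the same delays as lags. The offsets let remote clusters compute their blocks earlier, so that central clusters need not wait for them. Messages contain $O(q)$ numbers, and an agent stores $O(D)$ vectors of length at most $q$.

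**Lemma 2.** *Under Assumption 1, all data used in Algorithm 1 are available when needed, and $1\le\tau_a\le4d_a$. Every agent has received $y^1,\dots,y^k$ after $3D+k$ rounds. For $k\ge1$ and $i\in[m]$,*
$$y_i^k=P_{\Omega_i}\Big[\alpha_i\sum_{a\in\mathcal V}c_{ia}y_i^{k-\tau_a}-\frac{\alpha_i}{n_i}\sum_{a\in\mathcal V_i}\big(2g_a(y^{k-\tau_a})-g_a(y^{k-2\tau_a})\big)\Big].\tag{5}$$

**Proof.** See Appendix B. ∎

The next lemma treats (5) with arbitrary delays.

**Lemma 3.** *Let Assumptions 2 and 3 hold. Let $\tau_a$ be any positive integers, let $\beta_i>0$ satisfy $\sum_i\beta_i^2\le1$, and let $\lambda>1$ satisfy*
$$\operatorname*{avg}_{a\in\mathcal V_i}\big(\lambda^{3\tau_a}-1\big)\le\frac{\beta_i}{8\kappa},\qquad i\in[m].\tag{6}$$
*Let $y^k$ follow (4)–(5), with $y^k=y^0$ for $k\le0$, and put $\bar y^k=\sum_{l=1}^k\lambda^ly^l/\sum_{l=1}^k\lambda^l$. Then*
$$\sum_{k=1}^\infty\lambda^k\|y^k-y^*\|^2\le\frac{\lambda}{\lambda-1}\|y^0-y^*\|^2,\qquad\|\bar y^k-y^*\|^2\le\frac{\|y^0-y^*\|^2}{\lambda^k-1}.$$

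**Proof.** See Appendix C. ∎

We can now state the convergence rate and the matching lower bound.

**Theorem 1.** *Let Assumptions 1–3 hold, and run Algorithm 1 with $\beta_i=\kappa\psi_i(\theta_*)$. Define $\bar y^k$ with $\lambda=e^{\theta_*/96}$. Then, for all $k\ge1$,*
$$\|y^k-y^*\|^2\le\Big(1+\frac{96}{\theta_*}\Big)e^{-k\theta_*/96}\|y^0-y^*\|^2,\qquad\|\bar y^k-y^*\|^2\le\frac{\|y^0-y^*\|^2}{e^{k\theta_*/96}-1}.$$

**Proof.** By (3), $\sum_i\beta_i^2=1$. Since $\tau_a\le4d_a$, the left side of (6) is at most $\psi_i(\theta_*/8)\le\psi_i(\theta_*)/8=\beta_i/(8\kappa)$. Apply Lemmas 2 and 3, and note that $\lambda/(\lambda-1)\le1+96/\theta_*$. ∎

**Theorem 2.** *Fix any network satisfying Assumption 1, any $L\ge2\mu>0$, and any distributed algorithm with parameters $T$ and $Q$.*

1) *There is an unconstrained quadratic game satisfying Assumptions 2 and 3 for which, starting from $y^0=0$, with probability greater than $3/4$,*
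$$\|col(x_{o_1},\dots,x_{o_m})-y^*\|>\tfrac12e^{-12\theta_*(T+2D)}\|y^0-y^*\|.$$
2) *If $T<D$, the algorithm fails to have accuracy $1/4$ on some game satisfying Assumptions 2 and 3.*

**Proof.** See Appendix D. ∎

**Corollary 1.** *For every network satisfying Assumption 1, every $\kappa\ge2$ and every $0<\epsilon\le1/4$,*
$$\frac14\Big(D+\frac1{12\theta_*}\log\frac1{2\epsilon}\Big)\le T^*(\epsilon)\le3D+\Big\lceil\frac{96}{\theta_*}\log(1+\epsilon^{-2})\Big\rceil.$$
*Thus $T^*(\epsilon)=\Theta(D+\theta_*^{-1}\log(1/\epsilon))$. If $\kappa\Delta\ge d_{\max}$, and in particular if every $n_i=1$, then $T^*(\epsilon)=\Theta(\kappa\Delta\log(1/\epsilon))$.*

**Proof.** For the upper bound, each agent of cluster $i$ outputs $\bar y_i^k$; use Theorem 1 and Lemma 2. By Theorem 2, accuracy $\epsilon$ requires both $T\ge D$ and $T+2D\ge\frac1{12\theta_*}\log\frac1{2\epsilon}$. The lower bound follows from $4T\ge D+(T+2D)$. The last claim follows from Lemma 1. ∎

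Gradient evaluations can also be economized. A *parallel gradient step* is one simultaneous evaluation by all agents.

**Proposition 1.** *Let Assumptions 1–3 hold and $0<\epsilon\le1/4$. A variant of Algorithm 1 has accuracy $\epsilon$ after $O(D+\theta_*^{-1}\log(1/\epsilon))$ rounds and $O(\sqrt m\,\kappa\log(1/\epsilon))$ gradient evaluations per agent. For $\kappa\ge2$, every algorithm needs at least $\frac{\sqrt m\,\kappa}{24}\log\frac1{2\epsilon}-2$ parallel gradient steps in the worst case, even with unlimited communication between steps.*

**Proof.** See Appendix E. ∎

**Remark 1.** Unlike the methods of [1, 3, 7], DDME relays information instead of mixing it, and it uses hop distances. These can be collected once by flooding, in $O(D)$ rounds. Once relaying is allowed, simulating the centralized method of [15] already gives $O(\sqrt m\,\kappa D\log(1/\epsilon))$ rounds. Section 4 shows that this can exceed the optimum by an unbounded factor. Theorem 2 applies to mixing and relaying methods alike. The proof of Theorem 1 uses monotonicity only between $y^k$ and $y^*$, so it also covers the restricted strong monotonicity assumed in [3].

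**Remark 2.** The condition in the arXiv version of [1, Theorem 1] cannot be met when $m\ge2$. It asks that $\varrho:=\rho(M_\alpha)<1$ and $\rho(H_\alpha)<1$. Here $M_\alpha$ is symmetric with a diagonal entry larger than $1-2\mu\alpha/n$, so
$$1-\sqrt\varrho\le1-\varrho<2\mu\alpha/n\le\alpha L.$$
The nonnegative $2\times2$ matrix $H_\alpha$ has the diagonal entry $\sqrt\varrho$, and the product of its off-diagonal entries is $\sqrt{m/2}\,(1+\sqrt\varrho)\alpha L\ge\alpha L$. If $\rho(H_\alpha)<1$, then $\det(I-H_\alpha)>0$ forces $1-\sqrt\varrho>\alpha L$, a contradiction. This concerns the sufficient condition and does not show that DPGT diverges. Even if $H_\alpha$ is ignored, the stepsizes of [1, Proposition 1] give $1-\varrho<4/(3n^2\kappa^2)$, whereas $\theta_*\ge1/(2\kappa\sqrt mD)$ by Lemma 1.

## 4 Example

Consider first conventional games on undirected graphs, with $\kappa\ge2$. Computing mean distances and applying Corollary 1 gives the following orders.

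| Graph on $m$ players | $D$ | $T^*(\epsilon)/\log(1/\epsilon)$ |
|---|---|---|
| complete graph or star | $1$ | $\kappa\sqrt m$ |
| bounded-degree expander | $\log m$ | $\kappa\sqrt m\log m$ |
| square grid | $\sqrt m$ | $\kappa m$ |
| path or cycle | $m$ | $\kappa m^{3/2}$ |
| clique with a pendant path of $\lfloor m^{1/3}\rfloor$ players | $m^{1/3}$ | $\kappa\sqrt m$ |

In the last row, $d_a=O(1)$ on the clique and $d_a=O(m^{1/3})$ on the path, so $\Delta^2\asymp m$. The network is as good as a complete graph, while the simulation in Remark 1 loses a factor $m^{1/3}$.

The next example shows why (3) involves exponentials. Take two clusters of $H^2$ agents each, where $H\ge2$. Each consists of a clique containing the representative and a path of $H$ further agents attached to the representative. Then $\Delta\asymp1$, $D\asymp H$, and
$$\frac{e^{\theta H/2}-1}{2H}\le\psi_i(\theta)\le e^{3\theta/2}-1+\frac{e^{2\theta H}-1}{H}.$$
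Solving (3) gives $\theta_*\asymp H^{-1}\log(1+H/\kappa)$, and therefore
$$T^*(\epsilon)\asymp H+\frac{H\log(1/\epsilon)}{\log(1+H/\kappa)}.$$
For $\kappa\ge H$ the remote agents cost nothing in order. For smaller $\kappa$ they determine the rate.

## 5 Conclusion

We have determined the order of the communication complexity of NE seeking in strongly monotone multi-cluster games on every network with representative agents. The optimal exponent is given by equation (3) and is attained by a single-loop projected algorithm. The absolute constants have not been optimized, and the lower bound uses games of large dimension. The optimal rate for leaderless networks, and for algorithms restricted to multiplication by given mixing matrices, is not settled here.

## Appendix A. Proof of Lemma 1

Part 1 holds because $\psi_i$ is convex and $\psi_i(0)=0$.

Since $m\ge2$, we have $1/2\le d_a\le D$, which gives the bounds on $\Delta$ and $d_{\max}\le D$. Averaging $\operatorname{dist}(a,b)\le\operatorname{dist}(a,o_s)+\operatorname{dist}(o_s,b)$ over $s$ gives $\operatorname{dist}(a,b)\le2d_a+2d_b$. If every $n_i=1$, then $\Delta^2=\sum_ad_a^2$. This proves part 2.

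Finally, $e^x-1\ge x$ gives $\|\psi(\theta)\|\ge\theta\Delta$. If $\theta d_{\max}\le1/2$, then $e^x-1\le2x$ on $[0,1/2]$ gives $\|\psi(\theta)\|\le2\theta\Delta$. Part 3 follows. ∎

## Appendix B. Proof of Lemma 2

The two means defining $p_a$ and $p_a'$ lie in $[1/2,D]$, and $\lceil x\rceil\le2x$ for $x\ge1/2$. Hence $1\le p_a,p_a'\le D$ and $\tau_a\le4d_a$. Every path entering or leaving cluster $i$ passes through $o_i$, so for $a\in\mathcal V_i$
$$p_a=p_{o_i}+\operatorname{dist}(o_i,a),\qquad p_a'=p_{o_i}'+\operatorname{dist}(a,o_i).$$
Averaging the triangle inequality over intermediate representatives gives $\operatorname{dist}(o_s,o_i)\le p'_{o_s}+p_{o_i}$.

We check the schedule by induction on the clock. For $k\ge1$, block $y_s^k$ is computed at clock $k-p'_{o_s}>-D$. Step 4 carries it to $o_i$ by clock
$$k-p'_{o_s}+\operatorname{dist}(o_s,o_i)\le k+p_{o_i}.$$
Thus $o_i$ holds all of $y^k$ at clock $k+p_{o_i}$. Step 1 then delivers $y^k$ along shortest paths to $a\in\mathcal V_i$ at clock $k+p_a$, which is exactly when $a$ uses it.

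If $b\in\mathcal C_a$, then $p_b'=p_a'+1$, so $v_b^k$ is sent one round before $a$ computes $v_a^k$. Summing over the tree of parents gives (5). Clock $t$ corresponds to time $t+2D$, so clock $k+p_a$ corresponds to a time at most $k+3D$. ∎

## Appendix C. Proof of Lemma 3

For $a\in\mathcal V_i$, $k\in\mathbb Z$ and $z\in\mathbb R^q$, put
$$e^k=y^k-y^*,\qquad w_a^k=y^k-y^{k-\tau_a},\qquad\xi_a^k=g_a(y^k)-g_a(y^{k-\tau_a}),$$
$$\|z\|_a^2=\sum_sc_{sa}\|z_s\|^2=\frac{2L}{n_i}\Big(\beta_i\|z\|^2+\frac{\|z_i\|^2}{\beta_i}\Big).$$
Assumption 2 and Young's inequality give
$$\frac1{n_i}|\langle\xi_a^k,z_i\rangle|\le\frac L{n_i}\|w_a^k\|\,\|z_i\|\le\frac14\|w_a^k\|_a^2+\frac14\|z\|_a^2.\tag{C.1}$$
Define
$$V_a^k=\frac12\|e^k\|_a^2+\frac14\|w_a^k\|_a^2-\frac1{n_i}\langle\xi_a^k,e_i^k\rangle.$$
By (C.1) and $w_a^k=e^k-e^{k-\tau_a}$,
$$0\le V_a^k\le2\|e^k\|_a^2+\|e^{k-\tau_a}\|_a^2,\qquad V_a^k=\tfrac12\|e^0\|_a^2\ \text{ for }k\le0.\tag{C.2}$$

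*One-step inequality.* Let $k\ge1$. We have
$$2g_a(y^{k-\tau_a})-g_a(y^{k-2\tau_a})=g_a(y^k)-\xi_a^k+\xi_a^{k-\tau_a}.$$
Hence the projection inequality for (5), tested at $y_i^*$ and divided by $\alpha_i$, reads
$$\Big\langle\sum_{a\in\mathcal V}c_{ia}(w_a^k)_i+F_i(y^k)+\frac1{n_i}\sum_{a\in\mathcal V_i}\big(\xi_a^{k-\tau_a}-\xi_a^k\big),\ e_i^k\Big\rangle\le0.$$
Sum over $i$. By (1) and Assumption 3, $\langle F(y^k),e^k\rangle\ge\mu\|e^k\|^2$. The remaining terms belonging to an agent $a\in\mathcal V_i$ add up to
$$\frac12\Big(\|e^k\|_a^2-\|e^{k-\tau_a}\|_a^2+\|w_a^k\|_a^2\Big)+\frac1{n_i}\Big(\langle\xi_a^{k-\tau_a},e_i^{k-\tau_a}\rangle-\langle\xi_a^k,e_i^k\rangle+\langle\xi_a^{k-\tau_a},(w_a^k)_i\rangle\Big).$$
Applying (C.1) to the last inner product shows that this is at least $V_a^k-V_a^{k-\tau_a}$. Therefore
$$\mu\|e^k\|^2\le\sum_{a\in\mathcal V}\big(V_a^{k-\tau_a}-V_a^k\big).\tag{C.3}$$

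*Summation.* Fix $K\ge1$ and an agent $a$. Write $\tau=\tau_a$ and $R=\sum_{k=1}^\tau\lambda^k=\lambda(\lambda^\tau-1)/(\lambda-1)$. By (C.2),
$$\sum_{k=1}^K\lambda^k\big(V_a^{k-\tau}-V_a^k\big)\le\frac R2\|e^0\|_a^2+(\lambda^\tau-1)\sum_{k=1}^K\lambda^kV_a^k,$$
$$\sum_{k=1}^K\lambda^kV_a^k\le R\|e^0\|_a^2+(\lambda^\tau+2)\sum_{k=1}^K\lambda^k\|e^k\|_a^2.$$
Both $(\lambda^\tau-1)(\lambda^\tau+2)$ and $(\lambda^\tau-1)(\lambda^\tau-\frac12)$ are at most $\lambda^{3\tau}-1$. Combining these bounds with (C.3) gives
$$\mu\sum_{k=1}^K\lambda^k\|e^k\|^2\le\sum_{a\in\mathcal V}(\lambda^{3\tau_a}-1)\Big(\frac\lambda{\lambda-1}\|e^0\|_a^2+\sum_{k=1}^K\lambda^k\|e^k\|_a^2\Big).\tag{C.4}$$
By (6), for every $z$,
$$\sum_{a\in\mathcal V}(\lambda^{3\tau_a}-1)\|z\|_a^2\le\frac\mu4\sum_i\big(\beta_i^2\|z\|^2+\|z_i\|^2\big)\le\frac\mu2\|z\|^2.$$
Substituting this into (C.4) and letting $K\to\infty$ proves the first claim. The second follows from Jensen's inequality and $\sum_{l=1}^k\lambda^l=\lambda(\lambda^k-1)/(\lambda-1)$. ∎

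## Appendix D. Proof of Theorem 2

Steps 1–5 prove part 1, and Step 6 proves part 2. Put $\nu=3\mu/2$ and $c_0=L/(4\sqrt m)$.

**Step 1: the decay exponent.** For $a\in\mathcal V_i$, define
$$\phi_s(a)=\begin{cases}\operatorname{dist}(o_s,a),&s\ne i,\\-\operatorname{dist}(a,o_i),&s=i,\end{cases}\qquad\delta_{as}=\phi_s(a)-\phi_i(a)\in[1,2D]\quad(s\ne i).$$
For every edge from $b$ to $a$ and every $s$,
$$\phi_s(a)\le\phi_s(b)+1.\tag{D.1}$$
If both agents are in $\mathcal V_s$, or neither is, this is the triangle inequality. If only $b$ is, then $b=o_s$ and $\phi_s(a)=1$. If only $a$ is, then $\phi_s(a)\le0\le\phi_s(b)$.

Let $M(\theta)$ be the $m\times m$ matrix with zero diagonal and
$$M_{is}(\theta)=c_0\Big(\operatorname*{avg}_{a\in\mathcal V_i}e^{\theta\delta_{as}}-\operatorname*{avg}_{b\in\mathcal V_s}e^{-\theta\delta_{bi}}\Big),\qquad i\ne s.$$
Then $M(0)=0$, and the off-diagonal entries are at least $c_0(e^\theta-1)$ for $\theta\ge0$. By continuity and the Perron–Frobenius theorem, there are $\theta>0$ and a positive vector $\omega$ with $M(\theta)\omega=\nu\omega$. We fix them and show that
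$$\theta\le12\theta_*.\tag{D.2}$$

Let $i\ne s$ and $\ell=\operatorname{dist}(o_i,o_s)$. For $b\in\mathcal V_s$ we have $\delta_{bi}\ge\ell$, and for $a\in\mathcal V_i$ we have $\delta_{as}+\ell=2d_{as}$. Hence
$$M_{is}\ge c_0e^{-\theta\ell}\operatorname*{avg}_{a\in\mathcal V_i}\big(e^{2\theta d_{as}}-1\big),\qquad M_{si}\ge c_0e^{\theta\ell}\operatorname*{avg}_{a\in\mathcal V_i}\big(1-e^{-2\theta d_{as}}\big).$$
By the Cauchy–Schwarz inequality,
$$\sqrt{M_{is}M_{si}}\ge c_0\operatorname*{avg}_{a\in\mathcal V_i}\big(e^{\theta d_{as}}-e^{-\theta d_{as}}\big)\ge c_0\operatorname*{avg}_{a\in\mathcal V_i}\big(e^{\theta d_{as}}-1\big).$$
For $a\in\mathcal V_i$, the number $d_{ai}$ is the smallest of the $d_{as}$, so $\frac1m\sum_{s\ne i}d_{as}\ge d_a/2$. Jensen's inequality, with a zero term added for $s=i$, gives
$$\sum_s\sqrt{M_{is}M_{si}}\ge c_0m\,\psi_i(\theta/2).$$
On the other hand, the usual geometric symmetrization argument [20] shows that for every $x\in\mathbb R^m$,
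$$\sum_{i,s}x_i\sqrt{M_{is}M_{si}}\le\Big(\sum_{i,s}M_{is}\frac{\omega_s}{\omega_i}x_i^2\Big)^{1/2}\Big(\sum_{i,s}M_{si}\frac{\omega_i}{\omega_s}\Big)^{1/2}=\nu\sqrt m\,\|x\|.$$
Taking $x=\psi(\theta/2)$ yields $\|\psi(\theta/2)\|\le6/\kappa$. By (3) and Lemma 1, $6/\kappa\le\|\psi(6\theta_*)\|$. This proves (D.2).

**Step 2: a skew-symmetric chain.** Let $K>T+4D$, and index the coordinates of $\mathbb R^{K+1}$ by $0,\dots,K$. Let $J$ be the shift given by $(Jx)_0=0$ and $(Jx)_k=x_{k-1}$ for $k\ge1$. For $a\in\mathcal V_i$ and $s\ne i$, set
$$B_{as}=c_0\Big(J^{\delta_{as}}-\operatorname*{avg}_{b\in\mathcal V_s}(J^\top)^{\delta_{bi}}\Big),\qquad S_{is}=\operatorname*{avg}_{a\in\mathcal V_i}B_{as},\qquad S_{ii}=0.$$
Then $\|B_{as}\|\le2c_0$, and the block matrix $S$ is skew-symmetric.

Let $z$ be the unit vector whose entries $z_{i,k}$ are proportional to $\omega_ie^{-\theta k}$. Since $M(\theta)\omega=\nu\omega$, the vector $\nu z-Sz$ vanishes at all indices with $2D\le k\le K-2D$. Write $\nu z-Sz=r+r'$, where $r$ is supported on $k<2D$ and $r'$ on $k>K-2D$.

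Put $\gamma=e^{-\theta(T+2D)}$. As $K\to\infty$, we have $\|r'\|\to0$, and the norm of the part of $z$ with $k\ge T+2D$ tends to $\gamma$. Fix $K$ so that
$$\|r'\|\le\frac{\mu\gamma}{20},\qquad\Big(\sum_i\sum_{k\ge T+2D}z_{i,k}^2\Big)^{1/2}\ge0.9\gamma.\tag{D.3}$$

**Step 3: a random game.** Let $N$ be large and take $\Omega_i=\mathbb R^{(K+1)N}$, viewed as $K+1$ copies of $\mathbb R^N$. Let $u_{i,k}$ be supported on the $k$th copy, with independent uniform entries $\pm N^{-1/2}$. The matrix $U_i=[u_{i,0},\dots,u_{i,K}]$ has orthonormal columns. Let $U=\operatorname{diag}(U_1,\dots,U_m)$.

Let the $G_a$ be independent matrices with independent standard Gaussian entries, and put $\eta=\mu\gamma/(60m\sqrt{K+1})$. For $a\in\mathcal V_i$, define
$$g_a(y)=\nu y_i-\Big(W_a+\frac{\eta}{\sqrt N}G_a\Big)y_{-i}-U_ir_i,\qquad W_ay_{-i}=\sum_{s\ne i}U_iB_{as}U_s^\top y_s.$$
This is the partial gradient of a quadratic cost, and $\|W_a\|\le L/2$.

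A standard Gaussian $n'\times n''$ matrix has norm greater than $\sqrt{n'}+\sqrt{n''}+x$ with probability at most $e^{-x^2/2}$ [21, Theorem II.13]. So, with probability tending to one as $N\to\infty$,
$$\frac\eta{\sqrt N}\|G_a\|\le3\eta\sqrt{m(K+1)}=\frac{\mu\gamma}{20\sqrt m}\qquad\text{for all }a.\tag{D.4}$$

Suppose (D.4) holds. Since $\nu\le3L/4$, each $g_a$ has Lipschitz constant at most $L\sqrt{0.75^2+0.525^2}<L$. Moreover,
$$F(y)=(\nu I-USU^\top-E)y-Ur\qquad\text{with }\|E\|\le\mu\gamma/20,$$
so $F$ is $\mu$-strongly monotone. Finally, $F(Uz)=Ur'-EUz$ has norm at most $\mu\gamma/10$. Hence
$$\|y^*-Uz\|\le\gamma/10.\tag{D.5}$$

**Step 4: what the agents can learn.** Call $u_{s,k}$ *visible* to agent $a$ at time $t$ if
$$k+\phi_s(a)<t+2D.$$
Visibility has three properties.

(i) A vector visible to $b$ at time $t$ is visible at time $t+1$ to $b$ and to its out-neighbors, by (D.1).

(ii) For $a\in\mathcal V_i$, the vector $U_ir_i$ is a combination of vectors visible to $a$ at time $0$, since $\phi_i(a)\le0$.

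(iii) Let $a\in\mathcal V_i$ and $s\ne i$. If $u_{s,k}$ is visible to $a$, then $W_a$ maps it to a combination of vectors visible to $a$ at the same time. Indeed, only vectors $u_{i,k'}$ with $k'\le k+\delta_{as}$ occur, and for these $k'+\phi_i(a)\le k+\phi_s(a)$.

Give $U_ir_i$ to the agents of cluster $i$ at time $0$. An evaluation of $g_a$ is then equivalent to a product with $W_a+\eta N^{-1/2}G_a$. By padding and Gram–Schmidt orthogonalization, for large $N$ we may assume that each agent makes exactly $Q$ such queries at each time and that its query vectors are orthonormal.

List all queries in order of time, keeping each agent's own order. Append $m$ unanswered queries at time $T$: representative $o_i$ submits $x_{o_i}/\|x_{o_i}\|$ in block $i$, or a fixed unit vector if $x_{o_i}=0$. We obtain unit vectors $\zeta_1,\dots,\zeta_{l_0}$, regarded as elements of $\mathbb R^q$. Their number $l_0=nQ(T+1)+m$ does not depend on $N$.

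Let $\mathbb P$ be the true law. Suppose that agent $a$ makes the $l$th query and that it is answered. The vector $\zeta_l$ is determined by the past and is orthogonal to the earlier queries of $a$. By rotational invariance of $G_a$, given the vectors $u_{s,k}$, the seed and the earlier answers, the answer is Gaussian with mean $W_a\zeta_l$ and covariance $\eta^2I/N$.

Let $\Pi_l$ be the orthogonal projection onto the span of the vectors visible to $a$ at the time of the query. Define a second law $\mathbb P'$ by replacing the $l$th answer with
$$W_a\Pi_l\zeta_l+\eta N^{-1/2}\xi_l,$$
where the $\xi_l$ are standard Gaussian vectors, independent of each other, of the seed and of the $u_{s,k}$. By (i)–(iii) and induction, under $\mathbb P'$ everything an agent holds is a function of the seed, the $\xi_j$ and the vectors currently visible to it. In particular, $\zeta_l$ is independent of each vector invisible to the agent who submits it.

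Put $\Gamma=L^2m(K+1)/\eta^2$. Define thresholds by $\chi_l^2=\chi_1^2(1+4\Gamma)^{l-1}$, with $\chi_1>0$ chosen so that $\chi_{l_0}=\gamma/(20\sqrt{K+1})$. They do not depend on $N$, and
$$\Gamma\sum_{j<l}\chi_j^2\le\chi_l^2/4.$$
Let $A_l$ be the event that $|\langle\zeta_l,u_{s,k}\rangle|>\chi_l$ for some vector $u_{s,k}$ invisible at the $l$th query. Let $H_l$ be the event that none of $A_1,\dots,A_{l-1}$ occurs. Hoeffding's inequality and a union bound give
$$\mathbb P'(A_l)\le2m(K+1)e^{-N\chi_l^2/2}.$$

For the $j$th query, made by an agent $a$, put $h_j=\sqrt N\eta^{-1}W_a(I-\Pi_j)\zeta_j$, and put $h_j=0$ if the query is unanswered. Outside $A_j$ we have $\|h_j\|^2\le N\Gamma\chi_j^2$. On the data preceding the $l$th answer, the density of $\mathbb P$ with respect to $\mathbb P'$ is
$$\Lambda_l=\prod_{j<l}\exp\big(\langle h_j,\xi_j\rangle-\tfrac12\|h_j\|^2\big).$$
Both $h_j$ and $A_j$ are determined before $\xi_j$ is drawn. For fixed $h$, the mean of $\exp(2\langle h,\xi_j\rangle-\|h\|^2)$ is $e^{\|h\|^2}$. Successive conditioning therefore gives
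$$\mathbb E'\big[\Lambda_l^2\mathbf 1_{H_l}\big]\le\exp\Big(N\Gamma\sum_{j<l}\chi_j^2\Big)\le e^{N\chi_l^2/4}.$$
By the Cauchy–Schwarz inequality,
$$\mathbb P(A_l\cap H_l)^2\le\mathbb P'(A_l)\,\mathbb E'\big[\Lambda_l^2\mathbf 1_{H_l}\big]\le2m(K+1)e^{-N\chi_1^2/4}.$$
Summing the resulting bounds on $\mathbb P(A_l\cap H_l)$ over $l\le l_0$ shows that, with $\mathbb P$-probability tending to one as $N\to\infty$, no $A_l$ occurs.

**Step 5: the error.** Fix $N$ so that, with probability greater than $3/4$, (D.4) holds and no $A_l$ occurs. By Fubini's theorem, there is a fixed choice of $U$ and the $G_a$, satisfying (D.4), for which no $A_l$ occurs with probability greater than $3/4$ over the seed. This choice is the required game.

Let $\hat y=col(x_{o_1},\dots,x_{o_m})$, and let $\Pi$ project onto the span of the $u_{i,k}$ with $k\ge T+2D$. Each such $u_{i,k}$ is invisible to $o_i$ at time $T$. If no $A_l$ occurs, it follows that $\|\Pi\hat y\|\le\gamma\|\hat y\|/20$. By (D.3) and (D.5), $\|\Pi y^*\|\ge0.8\gamma$ and $\|y^*\|\le1.1$. Thus
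$$\|\hat y-y^*\|\ge0.8\gamma-\frac\gamma{20}\big(1.1+\|\hat y-y^*\|\big).$$
Since $\gamma\le1$, this gives $\|\hat y-y^*\|\ge0.7\gamma>\frac12\gamma\|y^*\|$. Part 1 now follows from (D.2).

**Step 6: the diameter bound.** Choose agents $b\in\mathcal V_i$ and $a$ with $\operatorname{dist}(b,a)=D$. Choose $s\ne i$ so that $a\in\mathcal V_i\cup\mathcal V_s$. Take scalar unconstrained strategies and $y^0=0$. Let the partial gradient be

- $\mu(y_i+y_s)$ for the agents of cluster $i$;
- $\mu(y_s-y_i)$ for the agents of cluster $s$;
- $\mu y_l$ for the agents of any other cluster $l$.

Add the constant $\mp2\mu n_i$ to the gradient of agent $b$ alone. Both resulting games satisfy Assumptions 2 and 3. Their equilibria have $y_i^*=y_s^*=\pm1$ and norm $\sqrt2$.

If $T<D$, the output $x_a$ has the same distribution in both games. It cannot lie within $\sqrt2/4$ of $1$ with probability at least $2/3$ and also within $\sqrt2/4$ of $-1$ with probability at least $2/3$. This proves part 2. ∎

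## Appendix E. Proof of Proposition 1

Let $h=\lceil1/(\sqrt m\,\kappa\theta_*)\rceil$. By Lemma 1, $\theta_*\le2/(\sqrt m\,\kappa)$, so
$$\frac1{\sqrt m\,\kappa}\le h\theta_*\le\frac3{\sqrt m\,\kappa}.$$
Run (5) with
$$\tilde\tau_a=\lceil\tau_a/h\rceil,\qquad\beta_i=\tfrac12\big(\kappa\psi_i(\theta_*)+m^{-1/2}\big),\qquad\lambda=e^{h\theta_*/192}.$$
Process iterate $k$ in the time slots that Algorithm 1 uses for iterate $hk$. Since $h\tilde\tau_a\ge\tau_a$, all data arrive in time.

The triangle inequality gives $\sum_i\beta_i^2\le1$. Using $h\tilde\tau_a\le4d_a+h$, convexity, and $e^x-1\le4x/3$ on $[0,3/32]$, we obtain
$$\lambda^{3\tilde\tau_a}-1\le\tfrac12\big(e^{\theta_*d_a/8}-1\big)+\tfrac12\big(e^{h\theta_*/32}-1\big)\le\frac{e^{\theta_*d_a}-1}{16}+\frac1{16\sqrt m\,\kappa}.$$
Thus (6) holds. By Lemma 3, accuracy $\epsilon$ is reached after
$$k=\Big\lceil\frac{192}{h\theta_*}\log(1+\epsilon^{-2})\Big\rceil$$
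iterates. They require at most $k+1$ evaluations per agent and $3D+hk$ rounds, which gives the stated upper bounds.

For the lower bound, consider unconstrained games in which all agents of a cluster have the same cost. An algorithm with $T$ parallel gradient steps can be simulated in $T$ rounds by $m$ players on a complete graph. In each round, player $i$ makes the $n_i$ evaluations of its cluster and broadcasts the results. That network has $D=1$ and $\theta_*\le2/(\sqrt m\,\kappa)$. Part 1 of Theorem 2 gives $T+2\ge\frac{\sqrt m\,\kappa}{24}\log\frac1{2\epsilon}$. ∎
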